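\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Exponentiation and nests of balls in power series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kuhlmann,
Kuhlmann and Shelah that a power series field $k((G))$ with $G\ne 0$
has no compatible exponential, and no exponential whatever if $k$ is
archimedean. An exponential would attach to each sequence of series a
product of balls which does not contain that sequence. A maximal nest
of such products then yields a contradiction.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is an ordered field and $G\ne 0$ an ordered abelian
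group. The power series field $K=k((G))$ consists of the series
$x=\sum_{g\in G}x(g)t^g$ with coefficients in $k$ and well ordered
support. For $x\ne0$, let $wx$ be the least exponent in the support;
$x(wx)$ is the {\bf leading coefficient} of $x$. We put $w0=\infty$ and
\[
R=\{x\in K\mid wx\geq 0\},\qquad I=\{x\in K\mid wx>0\}.
\]
Given a field order $<$ on $K$, an {\bf exponential} is an isomorphism
of ordered groups $f\colon (K,+,<)\to(K^{>0},\cdot,<)$. It is
{\bf compatible} if $f(I)=1+I$ and $f(R)$ is the group $U^{>0}$ of
positive units of $R$. The following is the main theorem of
F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah in \cite{KKS1}.

\begin{theorem}\label{main}
For no field order $<$ on $K=k((G))$ is there a compatible exponential
on $(K,<)$. When $(k,<)$ is archimedean, there is no exponential on
$(K,<)$, compatible or not.
\end{theorem}

The proof in \cite{KKS1} decomposes the additive and the positive
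multiplicative group of $K$ lexicographically, and extracts from an
exponential a convex embedding of $G^{<0}$ in a lexicographic power of
$k$. Such embeddings are then excluded by constructing countably many
transfinite sequences in a simultaneous recursion. The archimedean case
rests on a further result, which replaces an exponential by a compatible
one. The only other proof known to us, that of the generalization in
\cite{KKS2}, uses the same recursion.

Our proof stays inside the field and needs none of these steps. It
consists of one computation with the law $f(x-y)=f(x)/f(y)$ and one
application of Zorn's Lemma. Let $P$ be the set of all $x\in K$ with
$wx<0$ and positive leading coefficient. In Section~\ref{proofs} we
prove the following statement and read off Theorem~\ref{main} from it.

\begin{theorem}\label{key}
No homomorphism $f\colon(K,+)\to(K^\times,\cdot)$ satisfies $f(P)=P$.
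\end{theorem}

Two ideas are borrowed. The use of countably many coordinates, each one
steering its predecessor, comes from \cite{KKS1}. The use of a maximal
nest of sets $B(a)$ for which $b\in B(a)$ implies $B(b)\subseteq B(a)$
comes from the ultrametric fixed point theorems initiated by
S.~Prie{\ss}-Crampe \cite{PC}; cf.\ \cite{KK}. What we add is the choice
(\ref{def}) of these sets, through which the exponential itself does the
work of the recursion. Some appeal to arbitrarily long series is needed:
for every regular uncountable $\kappa$ and suitable $G$, the series in
$\R((G))$ with fewer than $\kappa$ terms form a field which does have an
exponential \cite{KS}.

\section{Preliminaries on balls}\label{prel}
Since $G\neq0$, the set $P$ is nonempty. A look at leading terms shows
that
\begin{equation}\label{P}
x\in P\quad\Longrightarrow\quad
x\,(\tfrac12+I)\subseteq P\ \mbox{ and }\ x^{-1}\in I .
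\end{equation}

A {\bf ball} is a coset $x+uI$, where $x\in K$ and $u\in K^\times$. It
consists of the series which agree with $x$ at all exponents $g\leq wu$.
A {\bf nest} is a nonempty family of sets which is totally ordered by
inclusion. The next lemma is classical, going back in substance to
W.~Krull \cite{KR}.

\begin{lemma}\label{nest}
Every nest of balls in $K$ has a common element.
\end{lemma}
\begin{proof}
Put $z(g)=x(g)$ if $g\leq wu$ for some ball $x+uI$ of the nest, and
$z(g)=0$ if there is no such ball. This is unambiguous because any two
of the balls meet. If $z(g)\ne0$, then $z$ agrees with some $x\in K$ at
all exponents $\leq g$, so no infinite descending sequence in the
support of $z$ starts at $g$. Hence $z\in K$, and $z$ lies in every ball
of the nest.
\end{proof}

\section{Products of balls and exponentials}\label{proofs}
\begin{proof}[\bf Proof of Theorem~\ref{key}]
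Suppose that $f$ is such a homomorphism. For a sequence
$a=(a_0,a_1,\ldots)\in K^\N$, define balls $B_n(a)$ and their product by
\begin{equation}\label{def}
B_n(a)=a_n-f(a_{n+1})\,(\tfrac12+I),\qquad
B(a)=\prod_{n\in\N}B_n(a).
\end{equation}
Then $B(a)$ is nonempty, and $a\notin B(a)$ because $0\notin\frac12+I$.
We claim that
\begin{equation}\label{shrink}
a\in P^\N\ \mbox{ and }\ b\in B(a)\quad\Longrightarrow\quad
B(b)\subseteq B(a).
\end{equation}
Indeed, $f(P)\subseteq P$ and (\ref{P}) give, for every $n$, first
$a_{n+1}-b_{n+1}\in f(a_{n+2})(\frac12+I)\subseteq P$ and then
\[
f(b_{n+1})/f(a_{n+1})=f(a_{n+1}-b_{n+1})^{-1}\in I .
\]
Therefore $B_n(b)\subseteq b_n+f(a_{n+1})I$. This coset is $B_n(a)$,
since $b_n\in B_n(a)$, and the claim follows.

As $f(P)=P\ne\emptyset$, there is $c\in P^\N$ with $f(c_{n+1})=c_n$ for
all $n$. Then $B_n(c)=c_n(\frac12+I)\subseteq P$, so
$B(c)\subseteq P^\N$. Thus (\ref{shrink}) applies to $a=c$ and to every
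$a\in B(c)$.

By Zorn's Lemma, the family $\{B(a)\mid a\in B(c)\}$ contains a maximal
nest $\mathcal N$. Lemma~\ref{nest}, applied in each coordinate, gives a
sequence $b$ which lies in all members of $\mathcal N$. By
(\ref{shrink}) these members are subsets of $B(c)$, so $b\in B(c)$. By
(\ref{shrink}) again, they all contain $B(b)$. Maximality now forces
$B(b)\in\mathcal N$. Hence $b\in B(b)$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $f$ be an exponential on $(K,<)$. Every positive element is a square,
as $f(x)=f(x/2)^2$, and so its leading coefficient is positive in $k$.
Thus the sign of every nonzero series is that of its leading
coefficient; in particular, $<$ extends the order of $k$. It follows
that each element of $P$ exceeds all of $R$, while each element outside
$P$ is smaller than some element of $k$. Consequently,
\begin{equation}\label{above}
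P=\{x\in K\mid x>s\mbox{ for all }s\in S\}
\end{equation}
whenever $S\subseteq R$ contains a cofinal subset of $k$.

If $f$ is compatible, then (\ref{above}) for $S=R$ and for
$S=U^{>0}=f(R)$ gives $f(P)=P$. If $k$ is archimedean, replace $f$ by
the exponential $x\mapsto f(f^{-1}(2)\,x)$, so that $f(n)=2^n$ for
$n\in\N$. Then (\ref{above}) for $S=\N$ and for $S=f(\N)$ gives
$f(P)=P$. In both cases, this contradicts Theorem~\ref{key}.
\end{proof}

The proof of the main theorem is now complete. We close by showing that
the same argument yields the two more general nonexistence results of
\cite{KKS1}, its Theorems~2 and~8.

\begin{remark}
Let $\Gamma$ and $\Delta$ be nonempty chains with no greatest element,
and let $0\in\Delta$. Let $\Delta^\Gamma$ be the lexicographically
ordered set of the maps $\Gamma\to\Delta$ which equal $0$ outside a well
ordered set. Theorem~2 of \cite{KKS1} says that an order embedding
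$\iota$ of a cofinal subset $\Gamma'\subseteq\Gamma$ in $\Delta^\Gamma$
never has convex image.

Suppose that the image is convex, and choose $\delta^+>\delta$ for each
$\delta\in\Delta$. For a sequence $a$ in $\Gamma'$, let $D_n(a)$ be the
set of all $d\in\Delta^\Gamma$ which agree with $\iota a_n$ below
$a_{n+1}$ and satisfy $d(a_{n+1})=((\iota a_n)(a_{n+1}))^+$. Put
$B(a)=\prod_n\iota^{-1}D_n(a)$. If $b\in B(a)$, then $b_n>a_n$ for all
$n$, and therefore $b\neq a$ and $D_n(b)\subseteq D_n(a)$ for all $n$.
Take any $c_0\in\Gamma'$. Given $c_n$, take $e_n>c_n$ in $\Gamma'$, and
then $c_{n+1}\in\Gamma'$ beyond the first place where $\iota c_n$ and
$\iota e_n$ differ. The set $D_n(c)$ lies between $\iota c_n$ and
$\iota e_n$, hence in $\iota\Gamma'$. So for $a=c$ and for all
$a\in B(c)$, the map $\iota$ identifies $B(a)$ with the nonempty set
$\prod_n D_n(a)$. The proof of Lemma~\ref{nest} applies to the sets
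$D_n(a)$, and the last paragraph of the proof of Theorem~\ref{key} gives
a contradiction.
\end{remark}

A valued field is {\bf maximal} if it has no proper immediate extension.
By \cite[Theorem~4]{KA}, every pseudo Cauchy sequence in such a field has
a limit in it. Hence Lemma~\ref{nest} holds there: in a nest without
smallest ball, take a strictly decreasing coinitial family $(D_\nu)$
indexed by an ordinal, and elements $x_\nu\in D_\nu\setminus D_{\nu+1}$;
they form a pseudo Cauchy sequence whose limits lie in every $D_\nu$.

\begin{theorem}[{\cite[Theorem~8]{KKS1}}]
Let $L$ be an ordered field with a convex valuation $w$ and an
exponential $f$ compatible with $w$. If $\tilde w$ is a coarsening of
$w$ and the valuation $\overline w$ induced by $w$ on the residue field
$L\tilde w$ is nontrivial, then $(L\tilde w,\overline w)$ is not
maximal.
\end{theorem}
\begin{proof}
Let $I$ now be the valuation ideal of $(L,w)$, let
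$P=\{x\in L^{>0}\mid wx<0\}$, and define $B(a)$ by (\ref{def}).
Convexity and compatibility give (\ref{P}) and $f(P)=P$, hence
(\ref{shrink}). As $\overline w$ is nontrivial, there is $c_0\in P$ with
$\tilde wc_0=0$. Define $c\in P^\N$ by $f(c_{n+1})=\min\{c_n,c_0\}$. The
elements of $B_n(c)$ lie between $c_n/4$ and $c_n$, so
$B(c)\subseteq P^\N$.

For $a=c$ and for $a\in B(c)$ we have $1<f(a_{n+1})\leq c_0$, whence
$\tilde wf(a_{n+1})=0$. Therefore the translate
$B_n(a)-c_n\subseteq B_n(c)-c_n$ lies in the valuation ring of
$\tilde w$, and it is the full preimage of a ball of
$(L\tilde w,\overline w)$ under the residue map. If that valued field
were maximal, then for each $n$, every nest of balls $B_n(a)$ with
$a\in B(c)$ would have a common element. The last paragraph of the proof
of Theorem~\ref{key} would again give a contradiction.
\end{proof}

\end{document}
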